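# Null-additivity implies meager-additivity: a short proof

Claude

*Autonomous unpublished manuscript*

## §1. The definitions and the theorem.

**1. Definition.** (1) We regard ${}^\omega2$ as a group under coordinatewise addition mod 2, with the product topology and the coin-tossing measure $\mu$. We write $A+B=\{a+b:a\in A,\ b\in B\}$ and $x+B=\{x\}+B$.

(2) A set $X\subseteq{}^\omega2$ is *null-additive* if $X+N$ is null whenever $N$ is null. It is *meager-additive* if $X+M$ is meager whenever $M$ is meager.

**2. Theorem** (Shelah). If $X\subseteq{}^\omega2$ is null-additive, then $X$ is meager-additive.

**3. Outline and discussion.** Shelah proved Theorem 2 in [6, §2], settling a problem of Pawlikowski. His proof takes five lemmas on trees. It splits $X$ into countably many pieces, bounds the width of each piece along a recursively defined sequence of levels, and then diagonalizes against its branches. Later accounts (see [2, §2.7] and [3]) get the theorem by comparing combinatorial characterizations of the two classes, and Zindulka [7] gets it by way of packing measures. Both routes rest on the hard half of Shelah's characterization of the null-additive sets ([6, Theorem 13], [2, Theorem 2.7.18]).

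In §2 we derive the theorem from one lemma of Steinhaus type, in which $X$ does not appear. Given a closed nowhere dense set $F$, the lemma produces a small open set $U$ such that $K+U$ contains a translate of $F$ for every closed $K$ which is not too small. Its different applications need not be coordinated with one another. Thus there is no recursive choice of levels, no partition into intervals, no infinite product, no treatment of finite modifications, and no characterization of either class. We use only compactness, the independence of finitely many coin tosses, the regularity of $\mu$ and the Baire category theorem.

Three ideas come from earlier work.

- The set $U$ is the complement of a single level of Shelah's construction in [6, Lemma 10].
- The Baire category argument inside a closed set of positive measure occurs in [6, Lemmas 7–9], and is familiar from the proof of Bartoszyński's theorem [1].
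- The compactness argument, which replaces the diagonalization, is a version for $k$-tuples of the one in the Galvin–Mycielski–Solovay theorem [5]. Galvin and Miller [4] use neighborhoods of finite sets in a similar way to show that $\gamma$-sets are meager-additive.

What we add is Lemma 6 and the direct passage from it to the theorem.

The whole proof is contained in §2. The supplementary §3 shows that a coordinate-free choice of $U$ extends the method to all locally compact Polish groups. This answers the main question of [7].

## §2. A proof of Theorem 2.

**4. Notation.** For $\sigma\in{}^m2$ we call $[\sigma]=\{x\in{}^\omega2:x{\restriction}m=\sigma\}$ a *cylinder of length $m$*. Since $x+x=0$, we have $z\in x+F$ iff $x\in z+F$, and $x\in K+U$ iff $x+U$ meets $K$.

**5. Outline of the proof.** In Lemma 6 we arrange that $K+U$ covers everything except a few tiny cylinders, and we move $F$ off these cylinders. We then take for $N$ the lim sup of a sequence of such sets $U$. A closed set of positive measure disjoint from $X+N$ yields a dense $G_\delta$ set disjoint from $X+F$.

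**6. Lemma.** Let $F\subseteq{}^\omega2$ be closed and nowhere dense, let $V$ be a cylinder, and let $n\ge1$. There is an open set $U$ with $\mu(U)=2^{-n}$ such that for every closed $K$ with $\mu(K)\ge2^{-n}$,
$$z+F\subseteq K+U\quad\text{for some }z\in V.$$

*Proof.* Fix $k$ with $(1-2^{-n})^k<2^{-n}$.

Given any points $x_1,\dots,x_k$, the nowhere dense set $\bigcup_i(x_i+F)$ omits some $z\in V$, and then no $x_i$ is in $z+F$. So the open sets $\bigl({}^\omega2\setminus(z+F)\bigr)^k$, for $z\in V$, cover the compact space $({}^\omega2)^k$. By the Lebesgue number lemma there is an $m$ such that every product of $k$ cylinders of length $m$ lies in one of these sets. Hence:

$$\text{a set meeting at most $k$ cylinders of length $m$ misses $z+F$ for some $z\in V$.}\tag{1}$$

Choose pairwise disjoint $n$-element sets $u_\sigma\subseteq\omega\setminus m$, for $\sigma\in{}^m2$, and let $U$ be the clopen set
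$$U=\{y\in{}^\omega2: y\text{ vanishes on }u_{y\restriction m}\}.$$
A point $y\in[\sigma]$ is in $x+U$ iff it agrees with $x$ on $u_{\sigma+x\restriction m}$. So, relative to each cylinder $[\sigma]$ of length $m$, the event $x+U$ has probability $2^{-n}$, and such events with distinct $x{\restriction}m$ are mutually independent. Therefore $\mu(U)=2^{-n}$, and if $x_1,\dots,x_k$ lie in distinct cylinders of length $m$ then
$$\mu\Bigl({}^\omega2\setminus\bigcup_i(x_i+U)\Bigr)=(1-2^{-n})^k<2^{-n}.$$

Now let $\mu(K)\ge2^{-n}$. For any such $x_1,\dots,x_k$ the set $K$ must meet some $x_i+U$, i.e., some $x_i$ is in $K+U$. So the complement of $K+U$ meets fewer than $k$ cylinders of length $m$, and (1) gives the required $z$. ∎

**7. Proof of Theorem 2.** Let $X$ be null-additive. A meager set is covered by countably many closed nowhere dense sets, so we fix one such set $F$ and show that $X+F$ is meager.

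Let $V_1,V_2,\dots$ list the cylinders, each infinitely often, and let $U_n$ be given by Lemma 6 for $F,V_n,n$. Put
$$O_j=\bigcup_{n>j}U_n,\qquad N=\bigcap_jO_j.$$
Since $\mu(O_j)\le2^{-j}$, the set $N$ is null, and hence so is $X+N$. Take a closed set $K$ of positive measure disjoint from $X+N$. Call the nonempty sets $K\cap[\sigma]$ the *portions* of $K$. After deleting from $K$ the countably many cylinders in which it has measure zero, we may assume that every portion has positive measure.

For each portion $L$ and each $j$ let
$$D_{L,j}=\{z:z+F\subseteq L+O_j\}.$$
This set is open, because $F$ is compact and $L+O_j$ is open. It is dense, because by Lemma 6 it meets $V_n$ whenever $n>j$ and $2^{-n}\le\mu(L)$. There are countably many sets $D_{L,j}$, so it remains to see that their intersection misses $X+F$.

Suppose that $z$ is in every $D_{L,j}$ and that $z\in x+F$ with $x\in X$. Then $x\in z+F\subseteq L+O_j$, so $x+O_j$ meets $L$, for all $L$ and $j$. Thus each $(x+O_j)\cap K$ is open and dense in $K$. By the Baire category theorem in $K$, the set $x+N=\bigcap_j(x+O_j)$ meets $K$. This contradicts the choice of $K$. ∎

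## §3. The null-additive sets of a locally compact group.

**8. Definition.** Let $G$ be a locally compact Polish group with identity $e$ and left Haar measure $\mu$. A set $X\subseteq G$ is *null-additive* if $XN$ is null for all null $N$, and *meager-additive* if $XM$ is meager for all meager $M$.

**9. Theorem.** For $X\subseteq G$, each of the following conditions implies the next.

a. $X$ is null-additive.

b. For every sequence $\langle W_l:l\ge1\rangle$ of neighborhoods of $e$ there are sets $E_l\subseteq G$ with $|E_l|\le l$ such that each $x\in X$ is in $E_lW_l$ for all large $l$.

c. $X$ is meager-additive.

Condition (b) is the *strict measure zero* of Zindulka [7, §6]. He proves that it implies (a) and (c). He also proves (a)→(b) for ${}^\omega2$, Euclidean spaces and tori, and asks whether this holds for every $G$. Thus (a) and (b) are always equivalent. For completeness we include a proof of (b)→(c).

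A discrete $G$ is countable, and then all three conditions hold for every $X$. So we assume that $G$ is not discrete, which makes $\mu$ nonatomic. The next lemma, proved at the end of the section, takes the place of the sets $u_\sigma$.

**10. Lemma.** For every compact $C\subseteq G$ and $\epsilon>0$ there is a $k$ with the following property. For every neighborhood $W$ of $e$ there is an open $U$ with $\mu(U)<\epsilon$ such that for every Borel $L\subseteq C$ with $\mu(L)\ge\epsilon$,
$$C\setminus LU^{-1}\subseteq EW\quad\text{for some $E\subseteq G$ with }|E|<k.$$

**11. Proof of Theorem 9.** Let $V_1,V_2,\dots$ list a countable base of nonempty open sets, each infinitely often.

(a)→(b). Take compact sets $C_1\subseteq C_2\subseteq\cdots$ whose interiors cover $G$. Let $k_n$ be given by Lemma 10 for $C_n$ and $2^{-n}$, and choose $l_1<l_2<\cdots$ with $l_n\ge nk_n$. Let $U_n$ be given by the lemma for $C_n$, $2^{-n}$ and $W'_n=\bigcap_{l<l_{n+1}}W_l$.

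Define $O_j$ and $N$ as in 7. As there, take a compact set $K$ of positive measure, disjoint from $XN$, such that all the nonempty sets $K\cap V_n$ have positive measure. List these sets as $L_0,L_1,\dots$. For each $i<n$ with $L_i\subseteq C_n$ and $\mu(L_i)\ge2^{-n}$, the choice of $U_n$ supplies a set $E$. Let $E'_n$ be the union of these sets, so that $|E'_n|\le l_n$.

Let $x\in X$. Since $xN$ misses $K$, the Baire category theorem gives $i,j$ with $xO_j\cap L_i=\emptyset$. Hence for all large $n$,
$$x\in C_n\setminus L_iU_n^{-1}\subseteq E'_nW'_n.$$
So (b) holds with $E_l=E'_n$ for $l_n\le l<l_{n+1}$, and $E_l=\emptyset$ for $l<l_1$.

(b)→(c). As $G$ is $\sigma$-compact, it is enough to show that $XF$ is meager when $\overline X$ is compact and $F$ is compact and nowhere dense. Let $W$ be a compact symmetric neighborhood of $e$, and let $C=\overline XW$.

As in Lemma 6, the open sets $(G\setminus zF^{-1})^l$, for $z\in V_l$, cover the Cartesian power $C^l$. By the Lebesgue number lemma there is a compact neighborhood $W_l\subseteq W$ of $e$ with the following property: if $E\subseteq C$ and $|E|\le l$, then $EW_l$ misses $zF^{-1}$ for some $z\in V_l$, i.e., $V_l\not\subseteq EW_lF$.

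Take the sets $E_l$ of (b). Their points outside $C$ cover nothing of $X$, so we discard them. The compact sets $Y_j=\bigcap_{l>j}E_lW_l$ cover $X$. Each $Y_jF$ is compact and contains no $V_l$ with $l>j$, so it is nowhere dense. ∎

**12. Proof of Lemma 10.** Let $D=C^{-1}C$, a compact symmetric set. Choose $p\in(0,1)$ with $p\mu(D)<\epsilon$, and then $k$ with $kp^2\epsilon>\mu(D)+1$. For $f$ in the real space $L^2(\mu)$ write $(xf)(t)=f(x^{-1}t)$.

Let $W$ be given; we may assume that it is symmetric. Partition $D$ into Borel sets $P_1,\dots,P_r$ with $P_iP_i^{-1}\subseteq W$. We choose successively Borel sets $A_i\subseteq P_i$ with $\mu(A_i)=p\mu(P_i)$ so that the functions $f_i=1_{A_i}-p1_{P_i}$ satisfy
$$|\langle f_i,xf_j\rangle|\le\frac1{kr^2}\qquad\text{for }j<i\text{ and }x\in D.\tag{2}$$
If $P_i$ is null, take $A_i=\emptyset$. Otherwise $P_i$ carries an infinite independent sequence of Borel subsets of relative measure $p$. The corresponding candidates for $f_i$ are orthogonal and of equal norm, so they tend weakly to $0$, and hence uniformly on norm-compact sets. The set $\{xf_j:j<i,\ x\in D\}$ is norm-compact by continuity of translation. So a late enough candidate satisfies (2).

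Let $A=\bigcup_iA_i$ and $f=\sum_if_i=1_A-p1_D$. Since $\mu(A)=p\mu(D)$, there is an open $U\supseteq A$ with $\mu(U)<\epsilon$. As $D=D^{-1}$, the bound (2) holds for $j>i$ as well. If $x\notin W$ then $xP_i\cap P_i=\emptyset$, so $\langle f_i,xf_i\rangle=0$. Therefore
$$|\langle f,xf\rangle|\le1/k\qquad\text{for }x\in D\setminus W.\tag{3}$$

Now let $L\subseteq C$ be Borel with $\mu(L)\ge\epsilon$. Call a set *separated* if $x^{-1}x'\notin W$ for any two distinct members $x,x'$. Suppose that $C\setminus LU^{-1}$ contains a separated set of $k$ points $x_1,\dots,x_k$. For $t\in L$ we have $x_i^{-1}t\in D\setminus U$, so $\sum_ix_if=-kp$ on $L$. By (3),
$$k^2p^2\epsilon\le\Bigl\|\sum_ix_if\Bigr\|^2=k\|f\|^2+\sum_{i\ne j}\langle f,x_i^{-1}x_jf\rangle\le k\mu(D)+k,$$
contrary to the choice of $k$. So a maximal separated subset $E$ of $C\setminus LU^{-1}$ has fewer than $k$ points, and by maximality $C\setminus LU^{-1}\subseteq EW$. ∎
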